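\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem*{m-p}{Main Problem}
\newtheorem{Ex}{Example}
\newtheorem{Prob}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\vf}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\numberwithin{equation}{section}

\title[Subharmonic functions with algebraic gradient]{Subharmonic functions with algebraic gradient\\ are tame}
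\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which algebraic, or globally subanalytic, systems of first order equations in $\bR^n$ force their subharmonic almost everywhere solutions to have finitely many analytic pieces: they are precisely the holonomic ones. The solutions of such a system form one finite-dimensional family, definable in the o-minimal structure $\bR_{\mathrm{an},\exp}$. The result is global. It holds across branch loci and poles and at infinity, and in the algebraic case the number of pieces is bounded in terms of the dimension and the degrees. As consequences, an algebraic Newtonian field in any dimension has only boundedly many mother bodies, and the complex zeros of solutions to holonomic systems with a small parameter condense on finitely many real analytic submanifolds. We also show that a subharmonic function is convex if its gradient lies in a closed set of zero two-dimensional Hausdorff measure.
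\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s-1}

Subharmonic functions whose gradient satisfies algebraic equations almost everywhere arise in the inverse problem of potential theory and as limits of solutions to differential equations with a small parameter \cite{BR,BBS,BS}. The equations say which values the gradient may take, but nothing about the sets on which it takes them. Borcea and B\o gvad \cite{BB} showed that in the plane, near a generic point, the sign of the Laplacian forces such a function to be a maximum of finitely many harmonic functions. They asked what happens at degenerate points, globally, and in several variables \cite[Problems 1, 2 and 4]{BB}. In this paper we prove a global finiteness theorem in every dimension, with no non-degeneracy assumption, and we identify exactly the equations for which it holds.

\subsection{Tame Functions}\label{s-11}

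Global finiteness is best expressed in the language of o-minimal structures. The facts we need are listed in the Appendix.

\begin{definition}\label{d-tame}
A set is {\em tame} if it is definable in $\bR_{\mathrm{an},\exp}$, that is, if it is obtained by Boolean operations, products and projections from graphs of polynomials, of the exponential function, and of real analytic functions restricted to compact cubes. It is {\em subanalytic} if the exponential is not needed; thus we always mean globally subanalytic. A function $u$ with values in $[-\infty,\infty)$ is tame if the graph of $e^u$ is. A family $(E_s)$ of sets, with $s$ ranging over a subset of some $\bR^q$, is tame (subanalytic) if $\{(s,x)\mid x\in E_s\}$ is, and likewise for families of functions.
\end{definition}

A tame set is a finite disjoint union of {\em cells}, which are real analytic submanifolds diffeomorphic to open cubes. A tame function is analytic, or identically $-\infty$, on each cell of a suitable decomposition of its domain. In a tame family the number of cells is bounded.

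\subsection{Holonomic Relations}\label{s-12}

Throughout $n\ge 2$, and subharmonic functions are locally integrable.

\begin{notation}
Given an open set $\Om\subset\bR^n$ and a set $\La\subset\Om\times\bR^n$, let $\cS(\Om,\La)$ be the set of subharmonic functions $u$ in $\Om$ such that
\begin{equation}\label{eq-main}
(x,\na u(x))\in\La\quad\text{for almost every }x\in\Om.
\end{equation}
\end{notation}

\begin{definition}\label{d-hol}
A subanalytic set $\La\subset\Om\times\bR^n$ is {\em holonomic} if it contains no real analytic submanifold of dimension greater than $n$ each of whose tangent spaces contains the graph $\{(w,Sw)\mid w\in\bR^n\}$ of some symmetric matrix $S$. It is {\em generically finite} if its fiber over almost every $x\in\Om$ is finite.
\end{definition}

The excluded submanifolds are coisotropic and project submersively to $\Om$. Hence generically finite sets are holonomic. The converse fails: for $n=3$ the set $\{(x,p)\mid p_1=0,\ p_2=x_1p_3\}$ is holonomic, since the Poisson bracket of its two equations vanishes on no open part of it.

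\begin{Ex}\label{ex-ell}
If $Q_1,\ldots,Q_n$ are non-zero polynomials, then the equations $Q_j(x,p_j)=0$, $1\le j\le n$, define a generically finite set. For instance, the potential of a charged conducting elliptic disk in $\bR^3$ is an elliptic integral whose gradient satisfies such equations. This gradient is unbounded and branched along the rim of the disk. In general the branch locus and the poles may be singular varieties that extend to infinity.
\end{Ex}

\subsection{Main Problem and Results}\label{s-13}

\begin{m-p}
Describe $\cS(\Om,\La)$ globally. In particular, decide for which $\La$ its members consist of finitely many analytic pieces.
\end{m-p}

Our answer is the following dichotomy.

\begin{Theorem}\label{th-main}
Let $\Om\subset\bR^n$ be open and subanalytic, and let $\La\subset\Om\times\bR^n$ be subanalytic.
\begin{itemize}
\item[(a)] If $\La$ is holonomic, then $\cS(\Om,\La)$ is a tame family of functions. In particular, there is a number $N$ such that for every $u\in\cS(\Om,\La)$ the set $\Om$ is a disjoint union of at most $N$ cells, on each of which $u$ is real analytic or identically $-\infty$, and $\supp\Delta u$ is a union of some of these cells. The pairs $(\Om,\supp\Delta u)$ have at most $N$ topological types.

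The same $N$ serves for all holonomic members of a subanalytic family of pairs $(\Om,\La)$, and their solutions lie in a single tame family. For semialgebraic $\Om$ and $\La$, it depends only on $n$ and on the number and degrees of the defining polynomials.
\item[(b)] If $\La$ is not holonomic, then on some ball in $\Om$ there is a $C^\infty$ subharmonic solution of \eqref{eq-main} that is nowhere real analytic.
\end{itemize}
\end{Theorem}

Nothing is assumed about the Riesz measure $\Delta u$, about the size of $\na u$, or about the behavior of $u$ at $\pa\Om$ and at infinity. Since a tame family is parametrized by a subset of some $\bR^q$, part (a) also says that the solutions depend on finitely many parameters.

We deduce part (a) from a statement that does not involve the Laplacian. If $u$ is upper semicontinuous, let $D^+u$ be the set of pairs $(x,p)$ such that $u(x)>-\infty$ and $u-\vf$ has a local maximum at $x$ for some $C^2$ function $\vf$ with $\na\vf(x)=p$. Such a $p$ is a {\em supergradient} of $u$ at $x$.

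\begin{Theorem}\label{th-first}
Let $(\Om_s,\La_s)$ be a subanalytic family in which each $\Om_s$ is open and each $\La_s\subset\Om_s\times\bR^n$ is generically finite. There is a tame family that contains, for every $s$, all continuous functions and all subharmonic functions $u$ in $\Om_s$ with $D^+u\subset\La_s$.
\end{Theorem}

The first application is to inverse potential theory. Potentials (Newtonian, or logarithmic if $n=2$) are normalized to be subharmonic. Let $F$ be harmonic near infinity in $\bR^n$. By a {\em mother body} of $F$ we mean a positive measure whose potential equals $F$ near infinity and whose support is compact, has Lebesgue measure $0$ and has connected complement; cf.~\cite{Gu}.

\begin{Cor}\label{cor-mother}
Suppose that $Q_j(x,\pa F/\pa x_j)=0$ near infinity for $1\le j\le n$, where the $Q_j$ are non-zero polynomials of degree at most $d$. Then $F$ has at most $N(n,d)$ mother bodies, and the support of each is a union of at most $N(n,d)$ cells.
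\end{Cor}

The second application is to several complex variables. Let $U\subset\bC^n$ be a domain and let
$$P_j(z,\zeta)=\sum_{|\alpha|\le d}a_{j\alpha}(z)\zeta^\alpha,\qquad 1\le j\le m,$$
have holomorphic coefficients and finitely many common zeros $\zeta\in\bC^n$ for almost every $z\in U$.

\begin{Cor}\label{cor-zeros}
Let $u$ be plurisubharmonic in $U$ and satisfy one of the following conditions:
\begin{itemize}
\item[(i)] $P_j(z,2\pa u/\pa z)=0$ a.e.~in $U$, $1\le j\le m$;
\item[(ii)] $u=\lim h_\nu\log|\psi_\nu|$ in $L^1_{loc}(U)$, where $h_\nu\downarrow0$ and the $\psi_\nu$ are holomorphic solutions of
$$\sum_{|\alpha|\le d}a^{\nu}_{j\alpha}(z)\,(h_\nu\pa_z)^\alpha\psi_\nu=0,\qquad 1\le j\le m,$$
with $a^\nu_{j\alpha}\to a_{j\alpha}$ locally uniformly.
\end{itemize}
Then $u$ is tame in every ball $B\Subset U$, and it is pluriharmonic in $B$ outside a relatively closed union of at most $N$ cells of real dimension less than $2n$, where $N$ does not depend on $u$. If $U=\bC^n$ and the $P_j$ are polynomials, one may take $B=\bC^n$, and $N$ depends only on $n$, $m$ and the degrees.
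\end{Cor}

In case (ii) the zero divisors of the $\psi_\nu$, multiplied by $h_\nu$, converge to $dd^cu$ by the Poincar\'e--Lelong formula. The zeros therefore condense on these cells, which play the role of anti-Stokes lines. This applies, for example, to the holomorphic continuations of joint eigenfunctions of an analytic quantum integrable system, provided the limiting complex level set has finite generic fibers. Caustics need not be excluded.

Finally, for equations with constant coefficients we obtain a global maximum representation, even when the fibers are infinite.

\begin{Theorem}\label{th-convex}
Let $E\subset\bR^n$ be closed and of zero two-dimensional Hausdorff measure. If $u$ is subharmonic in a convex domain and $\na u\in E$ a.e., then $u$ is convex.
\end{Theorem}

The function $x_1^2-x_2^2$ shows that the dimension two cannot be raised.

For finite $E$ in the plane, Theorem~\ref{th-convex} goes back to Bergkvist and Rullg\aa rd \cite{BR}. After \cite{BB}, Bj\"ork, Borcea and B\o gvad \cite{BBB} treated degenerate points and algebraic Cauchy transforms in the plane, assuming that the Riesz measure has a Lebesgue negligible support. Whether that assumption is needed is asked in \cite{Sh}, and the case $n=1$ of Corollary~\ref{cor-zeros} shows that it is not. Our main concern is with higher dimensions, where the singularities of $\La$ are no longer isolated. There, the only earlier finiteness theorem that we know is that of Gustafsson and Sakai \cite{GS}, who proved that a polyhedron has finitely many mother bodies. Results like Corollary~\ref{cor-zeros}(ii) in one variable appear in \cite{BBS,EGS,He}. Theorem~\ref{th-first} is a converse to the theorem of Drusvyatskiy and Lewis \cite{DL} that the subdifferential of a semialgebraic function on $\bR^n$ has a graph of dimension at most $n$.

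Two of our tools are borrowed. One is the sup-convolution from the theory of viscosity solutions \cite{CIL}, where one-sided bounds on the Laplacian have long served as a selection criterion \cite{Li}. The other is the idea, due to \cite{BR,BB}, that the set where a given branch is used propagates along paths on which that branch dominates. The main new ingredient is the counting argument of \S\ref{s-4}, which needs no normal form for the singularities of $\La$.

\section{Supergradients}\label{s-2}

We first turn the almost everywhere condition \eqref{eq-main} into a condition at every point.

\begin{Lemma}\label{l-touch}
If $u\in\cS(\Om,\La)$ then $D^+u\subset\overline\La$.
\end{Lemma}

\begin{proof}
Let $(x_0,p)\in D^+u$ and set $v_\rho(x)=\rho^{-1}(u(x_0+\rho x)-u(x_0))-p\cdot x$. For small $\rho$ this function is subharmonic in $B(0,2)$, where $v_\rho\le C\rho$, and $v_\rho(0)=0$. Its integral over this ball is therefore non-negative, and so $v_\rho\to0$ in $L^1(B(0,2))$. Convergence of subharmonic functions in $L^1_{loc}$ implies that of their gradients \cite[Theorem 3.2.13]{Ho}. Thus the mean of $|\na u-p|$ over $B(x_0,\rho)$ tends to $0$, and $(x_0,p)$ is a limit of points $(x,\na u(x))\in\La$.
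\end{proof}

A function $v$ is {\em semiconvex} if $v+C|x|^2$ is convex for some $C$. By Alexandrov's theorem, at almost every point $v$ then has a second order Taylor expansion, and $\na v$ is differentiable with symmetric derivative $D^2v$. The singular part of the distributional Hessian is non-negative, so $v$ is convex if $D^2v\ge0$ a.e.

Let $u$ be upper semicontinuous in $\Om$ and finite on a dense set. Consider a ball $B=B(x_0,\rho)$ with $u(x_0)>-\infty$ and $\overline{B(x_0,3\rho)}\subset\Om$. Such balls cover $\Om$. Define
\begin{equation}\label{eq-sup}
u^\eps(x)=\max_{|y-x_0|\le3\rho}\left(u(y)-\frac{|x-y|^2}{2\eps}\right),\qquad x\in B.
\end{equation}
Then $u^\eps$ is semiconvex and decreases to $u$ as $\eps\downarrow 0$. Comparison with $y=x_0$ shows that for small $\eps$ every maximizer satisfies $|x-y|<2\rho$, hence is an interior point. If $u^\eps$ is differentiable at $x$ with gradient $p$, the maximizer is $x+\eps p$, and therefore
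\begin{equation}\label{eq-magic}
(x+\eps p,\,p)\in D^+u.
\end{equation}

\begin{Lemma}\label{l-semi}
Let $u$ be as above and suppose that $D^+u$ is contained in the union of the graphs of $C^1$ vector fields $A_1,\ldots,A_r$ on $\Om$. Then $u$ is finite and locally semiconvex, and $\na u(x)\in\{A_1(x),\ldots,A_r(x)\}$ a.e. If $DA_i$ is nowhere symmetric, then $\{\na u=A_i\}$ is a null set.
\end{Lemma}

\begin{proof}
Let $L$ bound the norms of the $DA_i$ on $B(x_0,3\rho)$. By \eqref{eq-magic}, almost every $x\in B$ belongs to one of the sets on which $\na u^\eps(x)=A_i(x+\eps\na u^\eps(x))$. Differentiating at density points of these sets gives $\|D^2u^\eps\|\le L(1+\eps\|D^2u^\eps\|)$ a.e. So $\|D^2u^\eps\|\le2L$ a.e.~for small $\eps$, and $u^\eps+L|x|^2$ is convex. The limit $u+L|x|^2$ is convex, and it is finite in $B$ because it is finite at the center.

At a point where $u$ has a second order expansion, its gradient is a supergradient. This gives the second assertion. The last one holds because $D^2u=DA_i$ a.e.~on $\{\na u=A_i\}$.
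\end{proof}

The symmetry of second derivatives also reduces holonomic relations to generically finite ones.

\begin{Prop}\label{p-red}
For every subanalytic family $(\Om_s,\La_s)$ there is a subanalytic family $\La'_s\subset\La_s$ such that $\cS(\Om_s,\La_s')=\cS(\Om_s,\La_s)$ for all $s$, and $\dim\La_s'\le n$ whenever $\La_s$ is holonomic.
\end{Prop}

\begin{proof}
Decompose the $\La_s$ into cells, uniformly in $s$. For a cell $\Si$ of dimension greater than $n$, let $\Si'\subset\Si$ consist of the points at which the tangent space contains the graph of a symmetric matrix. These sets form a subanalytic family. If $\La_s$ is holonomic, then $\Si'$ has empty interior in $\Si$, so $\dim\Si'<\dim\Si$.

Let $u\in\cS(\Om_s,\La_s)$. Since $\Delta u$ is a measure, $\na u$ is $L^1$-differentiable almost everywhere (\cite{ABC}; see also \cite{APR}). That is, for almost every $x$ there is a matrix $S$ such that the fields $w\mapsto\rho^{-1}(\na u(x+\rho w)-\na u(x))$ tend to $w\mapsto Sw$ in $L^1(B(0,1))$. A limit of gradients is a gradient, so $S$ is symmetric. Suppose that $x$ also belongs to, and is a density point of, the set where $(x,\na u(x))\in\Si$. Differentiating local equations of $\Si$, we see that the graph of $S$ is tangent to $\Si$. Hence replacing each $\Si$ by $\Si'$ does not change the set of solutions. Subsets of holonomic sets are holonomic, so $n$ repetitions of this step give $\La'_s$.
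\end{proof}

\section{Global Finiteness: Reduction to Two Lemmas}\label{s-3}

The maximum construction can be localized as follows.

\begin{definition}\label{d-env}
Let $f_1,\ldots,f_r$ be continuous functions on a set $X\subset\bR^m$. A function $u\colon X\to\bR$ is a {\em local envelope} of $f_1,\ldots,f_r$ if every point has a neighborhood in $X$ on which
$$u=\max_{i\in I}(f_i+c_i)$$
for some non-empty $I\subset\{1,\ldots,r\}$ and some constants $c_i$.
\end{definition}

Both $I$ and the $c_i$ may depend on the point. So a local envelope might a priori have infinitely many pieces, accumulating at the boundary of $X$.

\medskip
\noindent
{\bf Strategy of the proof.} The first lemma says that solutions are local envelopes wherever the branches of $\La$ keep a constant configuration.

\begin{Lemma}\label{l-local}
Let $f_1,\ldots,f_r$ be smooth in an open set $X\subset\bR^n$, with gradients $A_1,\ldots,A_r$ that are pairwise distinct at every point. Assume that for each $I\subset\{1,\ldots,r\}$ the dimension of the affine span of $\{A_i(x)\mid i\in I\}$ is independent of $x$. If $u$ is locally semiconvex and $\na u(x)\in\{A_1(x),\ldots,A_r(x)\}$ a.e., then $u$ is a local envelope of $f_1,\ldots,f_r$.
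\end{Lemma}

The second lemma passes from local to global. It makes no assumption on the behavior of the $f_i$ near the boundary beyond tameness, and this is what allows us to ignore the singularities of $\La$.

\begin{Lemma}\label{l-finite}
Let $(X_s)$ be a tame family of subsets of $\bR^m$, and let $f_{1,s},\ldots,f_{r,s}$ be tame families of continuous functions on $X_s$. There is a tame family that contains, for every $s$, all local envelopes of $f_{1,s},\ldots,f_{r,s}$.
\end{Lemma}

\begin{remark}
The hypothesis of Lemma~\ref{l-local} holds near any point at which the $A_i$ are in general position. Lemmas \ref{l-touch}--\ref{l-local} thus contain Theorem 1 of \cite{BB} and give its analogue in all dimensions, which is conjectured in \cite[Problem 4]{BB}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th-first}]
By (T1) and (T2) of the Appendix, we can choose in each $\Om_s$ boundedly many disjoint open cells $X$, forming subanalytic families and covering $\Om_s$ up to a null set, with the following properties:
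\begin{itemize}
\item[(i)] over $X$, the set $\La_s$ is the disjoint union of the graphs of boundedly many analytic vector fields $A_i$;
\item[(ii)] the affine span of each subset of the $A_i(x)$ has constant dimension on $X$;
\item[(iii)] each $DA_i$ is symmetric either everywhere or nowhere on $X$.
\end{itemize}
We divide the parameter set into finitely many parts on which the discrete data are constant.

Let $u$ be as in the theorem. By Lemma~\ref{l-semi} it is locally semiconvex in $X$, and almost everywhere $\na u$ equals one of those $A_i$ for which the form $\omega_i=A_i\cdot dx$ is closed. We discard the others. Take a subanalytic family of analytic diffeomorphisms $\Phi\colon(-1,1)^n\to X$. A primitive $f_i$ of $\omega_i$ is given by
$$f_i(\Phi(w))=\int_0^1(\Phi^*\omega_i)_{\tau w}(w)\,d\tau .$$
By (T4) these primitives form tame families. Lemma~\ref{l-local} shows that $u|_X$ is a local envelope of the $f_i$, so by Lemma~\ref{l-finite} it lies in a fixed tame family.

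Let $G$ be the union of the cells $X$. It has full measure in $\Om_s$, and so
\begin{equation}\label{eq-limsup}
u(x)=\limsup_{G\ni y\to x}u(y),\qquad x\in\Om_s.
\end{equation}
This is clear for continuous $u$. For subharmonic $u$ it follows from upper semicontinuity and the sub-mean value inequality. Formula \eqref{eq-limsup} defines $u$ from its restrictions to the cells by a first order condition, so $u$ lies in a fixed tame family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}\,{\rm (a)}]
Consider a subanalytic family $(\Om_s,\La_s)$. By Proposition~\ref{p-red} we may assume that $\dim\La_s\le n$ for all $s$. The closure of $\La_s$ in $\Om_s\times\bR^n$ then has dimension at most $n$ and is generically finite. By Lemma~\ref{l-touch} and Theorem~\ref{th-first}, all the solutions lie in one tame family.

Among the members of this family, the solutions are singled out by first order conditions. Indeed, $u$ is subharmonic if and only if it is upper semicontinuous, is finite on a dense set, and $\Delta q\ge0$ for every quadratic polynomial $q$ that locally touches $u$ from above. For a tame $u$, condition \eqref{eq-main} says that a certain tame set has empty interior. Hence $\cS(\Om_s,\La_s)$ is itself a tame family.

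The sets $\supp\Delta u$ also form a tame family, being the complements of the sets where $u$ is locally harmonic. The bounds now follow from (T1) and (T3). Finally, the semialgebraic sets given by a fixed number of polynomials of bounded degree form a subanalytic family.
\end{proof}

\section{Proof of Lemma~\ref{l-finite}}\label{s-4}

We organize the pieces of a local envelope into a graph of bounded degree and bounded depth. The degree is bounded by induction on the dimension. The depth is bounded because a suitable path along the walls between pieces can turn only boundedly many times.

We omit $s$ from the notation. The word ``bounded'' refers to a bound that depends only on the given families, and not on $s$ or on the local envelope $u$.

\subsection{Preliminaries}\label{ss-41}

A {\em label} is a pair $\ell=(i,c)$, where $1\le i\le r$ and $c\in\bR$. We call $i$ its index and write $f_\ell=f_i+c$. We say that $u$ {\em carries} $\ell$ at $x$ if $u(x)=f_\ell(x)$ and $u\ge f_\ell$ near $x$.

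A local envelope carries at least one label at each point. If $Y\subset X$, then $u|_Y$ is again a local envelope, and at each point of $Y$ it carries every label that $u$ carries there.

\begin{Claim}\label{cl-sel}
Suppose that for every local envelope $u$ there is a set $L$ of boundedly many labels such that $u(x)\in\{f_\ell(x)\mid\ell\in L\}$ for all $x\in X$. Then the local envelopes lie in a tame family, and each of them carries only boundedly many labels in all.
\end{Claim}

\begin{proof}
Regard the constants of the labels in $L$ as additional parameters. Decompose $X$ into cells, uniformly in all parameters, so that on each cell any two of the $f_\ell$ are identical or everywhere different. Since $u$ is continuous and cells are connected, $u$ equals a single $f_\ell$ on each cell. Thus $u$ is determined by the parameters and by one of boundedly many choices. This gives the tame family.

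Now $u$ carries $(i,c)$ somewhere precisely when $c$ is a local minimum value of $u-f_i$. Any function on a subset of $\bR^m$ has at most countably many local minimum values. Here these sets of values form a tame family, so by (T2) they are finite and of bounded size.
\end{proof}

By Claim~\ref{cl-sel} it is enough to prove the following:
\begin{quote}
$(*)$\quad {\em for all families as in Lemma~\ref{l-finite} with $\dim X_s\le n$, a local envelope carries only boundedly many labels.}
\end{quote}
We use induction on $n$, which in this section may be any non-negative integer. For $n=0$ the sets $X_s$ have boundedly many points and $(*)$ is clear. Let $n\ge1$.

\subsection{Changing Coordinates}\label{ss-42}

By the restriction property we may subdivide $X$ into boundedly many cells and treat these separately. Cells of dimension less than $n$ are covered by the induction hypothesis. We may also transport everything by tame homeomorphisms.

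We may therefore assume that $X$ is an open cell in $\bR^n$, that the $f_i$ are $C^1$, and that each $\na f_i-\na f_j$ vanishes either identically or nowhere. In the first case $f_i-f_j$ is constant and we discard one of the two functions.

A non-zero vector is orthogonal to at most $n-1$ of the vectors $(1,a,\ldots,a^{n-1})$, $a=1,\ldots,nr^2$. So at each point one of these vectors is orthogonal to none of the $\na f_i-\na f_j$, $i\ne j$. After subdividing, making a linear change of coordinates and renumbering, we have
\begin{equation}\label{eq-order}
\pa_yf_1<\pa_yf_2<\cdots<\pa_yf_r\quad\text{on }X,\qquad\text{where }y=x_n.
\end{equation}

If $n=1$, then $X$ is an interval, and by \eqref{eq-order} the index in the formula $u=f_i+c$ increases strictly each time the formula changes. At most $r$ formulas occur, and $(*)$ follows from Claim~\ref{cl-sel}.

Let now $n\ge2$ and put $t=x_1$. For $j<k$ set
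$$\sigma_{jk}=-\frac{\pa_t(f_k-f_j)}{\pa_y(f_k-f_j)}.$$
This is the slope of the level curves of $f_k-f_j$ in the $(t,y)$-planes, that is, the planes on which the other coordinates are fixed. After a last subdivision, each difference $\sigma_{jk}-\sigma_{ik}$ is everywhere positive, everywhere negative or identically zero on $X$. We order the pairs $(j,k)$ with $j<k$ lexicographically according to
\begin{equation}\label{eq-lex}
(k,\ \sigma_{jk},\ -j).
\end{equation}
This is a total order on a set of $R=r(r-1)/2$ pairs, and it is the same at all points of $X$.

\subsection{Pieces and Corners}\label{ss-43}

Fix a local envelope $u$. The {\em piece} $P_\ell$ is the closure in $X$ of the interior of $\{u=f_\ell\}$. Put $I(x)=\{\ell\mid x\in P_\ell\}$.

\begin{Claim}\label{cl-pieces}
For each $x\in X$ the set $I(x)$ is non-empty, and its labels have distinct indices and are carried by $u$ at $x$. In a neighborhood of $x$ one has $I(x')\subset I(x)$ and $u=\max_{\ell\in I(x)}f_\ell$.
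\end{Claim}

\begin{proof}
On some open neighborhood $O$ of $x$ we can write $u=\max_{\ell\in L}f_\ell$, where the labels in $L$ have distinct indices and $f_\ell(x)=u(x)$ for all $\ell\in L$. By \eqref{eq-order}, functions with different labels agree only on a nowhere dense set. Hence every piece that meets $O$ has its label in $L$, and these pieces cover $O$. The claim follows because they are closed and finite in number.
\end{proof}

Call $x$ a {\em corner} if $|I(x)|\ge2$. Its {\em type} is the largest pair $(j,k)$, in the order \eqref{eq-lex}, such that both $j$ and $k$ are indices of labels in $I(x)$.

\begin{Claim}\label{cl-follow}
Let $z$ be a corner of type $(j,k)$, with $t$-coordinate $t_0$, and let $\ell,\ell'\in I(z)$ be the labels with indices $j,k$. Let $\gamma(t)$ be the level curve of $f_k-f_j$ through $z$ in the $(t,y)$-plane through $z$. For $t>t_0$ close to $t_0$, the point $\gamma(t)$ lies in $P_\ell\cap P_{\ell'}$ and has type $(j,k)$.
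\end{Claim}

\begin{proof}
Note that $k$ is the largest index in $I(z)$. Let $(i,c)\in I(z)$ with $i<k$. In our plane, near $z$, the set $\{f_i+c=f_{\ell'}\}$ is a graph $y=\phi_i(t)$ of slope $\sigma_{ik}$, and $f_{\ell'}>f_i+c$ above it. The curve $\gamma$ is the graph of $\phi_j$.

By the definition of type there are two cases. If $\sigma_{ik}\equiv\sigma_{jk}$, then $i\ge j$, and $\phi_i=\phi_j$ because $f_k-f_i$ is constant along $\gamma$. Otherwise $\sigma_{ik}<\sigma_{jk}$, and then $\phi_i(t)<\phi_j(t)$ for $t>t_0$ close to $t_0$.

Fix such a $t$. Among the functions with labels in $I(z)$, those that are largest at $\gamma(t)$ are $f_{\ell'}$ and those of the first case. Their indices lie between $j$ and $k$. By \eqref{eq-order}, $f_{\ell'}$ is strictly the largest just above $\gamma(t)$, and $f_\ell$ is strictly the largest just below it. Strict inequalities persist in open subsets of $\bR^n$, so $\gamma(t)\in P_\ell\cap P_{\ell'}$. The type of $\gamma(t)$ cannot exceed $(j,k)$, since $I(\gamma(t))\subset I(z)$.
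\end{proof}

\subsection{Counting the Pieces}\label{ss-44}

For $\eps>0$ consider the compact set
$$K=\{x\in X\mid |x|\le1/\eps,\ \dist(x,\bR^n\setminus X)\ge\eps\}.$$
The sets $\pa K$ and the {\em walls} $\{x\in X\mid f_k(x)-f_j(x)=c\}$, $j<k$, have dimension less than $n$. They form tame families, with $\eps$ and $c$ as additional parameters. By the induction hypothesis and the restriction property, there is a number $M$, independent of $s,u,\eps,c$, such that $u$ carries at most $M$ labels on any one of these sets.

Define sets of labels by
$$L_0=\bigcup_{x\in\pa K}I(x),\qquad L_{a+1}=L_a\cup\bigcup_{\substack{\ell,\ell'\in L_a\\ \ell\ne\ell'}}\ \bigcup_{x\in P_\ell\cap P_{\ell'}}I(x).$$
Each non-empty intersection $P_\ell\cap P_{\ell'}$ lies in a wall. Therefore
\begin{equation}\label{eq-count}
|L_0|\le M,\qquad|L_{a+1}|\le|L_a|+M|L_a|^2.
\end{equation}

\begin{Claim}\label{cl-depth}
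$I(x)\subset L_R$ for every $x\in K$.
\end{Claim}

\begin{proof}
This is clear on $\pa K$. Let $z_0$ be a corner in the interior of $K$, and use the notation of Claim~\ref{cl-follow} with $z=z_0$. Follow $\gamma$ in the direction of increasing $t$ for as long as it stays in the interior of $K$, lies in $P_\ell\cap P_{\ell'}$ and has type $(j,k)$. Since $\sigma_{jk}$ is bounded on $K$, this arc has an endpoint $z_1\in K$. Pieces are closed, so $z_1\in P_\ell\cap P_{\ell'}$, and $z_1$ is a corner of type at least $(j,k)$. If $z_1\notin\pa K$, its type is strictly larger, for otherwise Claim~\ref{cl-follow} would let us continue.

Repeating this, we obtain corners $z_0,z_1,\ldots,z_b$ with $b\le R$ and $z_b\in\pa K$, such that any two consecutive ones lie in a common intersection of two distinct pieces. We have $I(z_b)\subset L_0$. If $I(z_e)\subset L_a$ with $e\ge1$, then the labels of the two pieces shared by $z_{e-1}$ and $z_e$ are in $L_a$, so $I(z_{e-1})\subset L_{a+1}$. Hence $I(z_0)\subset L_R$.

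Finally, suppose that $I(x)=\{\ell\}$. Move from $x$ along a ray to the first point that is a corner or lies on $\pa K$. That point belongs to $P_\ell$, so $\ell\in L_R$.
\end{proof}

By \eqref{eq-count} and Claim~\ref{cl-depth}, the number of pieces meeting $K$ is bounded independently of $\eps$. Letting $\eps\to0$, we find that $u$ has boundedly many non-empty pieces. They cover $X$, so Claim~\ref{cl-sel} gives $(*)$. This completes the induction and the proof of Lemma~\ref{l-finite}.

\section{Proof of Lemma~\ref{l-local}}\label{s-5}

We work near a given point, which we take to be $0$. Let $F_i$ be the closure of the set where $u$ is differentiable with gradient $A_i$. The subdifferential of a semiconvex function is the convex hull of the limits of its gradients along any set of full measure \cite[Theorem 2.5.1]{Cl}. Hence the one-sided directional derivatives of $u$ are
\begin{equation}\label{eq-dir}
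u'(x;v)=\max\{A_i(x)\cdot v\mid x\in F_i\}.
\end{equation}
After discarding the indices with $0\notin F_i$ and adding constants, we may assume that $0\in F_i$ and $f_i(0)=u(0)=0$ for all $i$. We show that $u=\max_if_i$ near $0$.

Fix $k$ and put $g_j=f_k-f_j$ for $j\ne k$. By hypothesis, every subfamily of the differentials $dg_j$ has constant rank. For a set $J$ of indices different from $k$ let
$$W_J=\{x\mid g_j(x)=0\text{ for }j\in J,\ \ g_j(x)>0\text{ for }j\notin J\cup\{k\}\}.$$
Since the $dg_j$ do not vanish, the sets $W_\emptyset$ belonging to the various $k$ have dense union near $0$. By continuity it is enough to prove that $u=f_k$ on $W_\emptyset$ near $0$, and we may assume that $0\in\overline{W_\emptyset}$.

\begin{Claim}\label{cl-field}
If $0\in\overline{W_J}$, there is a smooth vector field $V_J$ near $0$ such that $V_Jg_j=0$ for $j\in J$ and $V_Jg_j>0$ for $j\notin J\cup\{k\}$.
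\end{Claim}

\begin{proof}
By the constant rank theorem $Z=\{g_j=0,\ j\in J\}$ is a manifold near $0$. The spaces $T_x=\bigcap_{j\in J}\ker dg_j(x)$ form a smooth bundle, which along $Z$ is the tangent bundle. It suffices to find $v\in T_0$ with $dg_j(0)v>0$ for all $j\notin J\cup\{k\}$, since any smooth section through $v$ will then do.

If there is no such $v$, Gordan's theorem gives a relation $\sum_{j\in L}\lambda_jdg_j(0)=0$ on $T_0$, where $L$ is non-empty and disjoint from $J\cup\{k\}$, and all $\lambda_j>0$. Take $L$ minimal and fix $l\in L$. By minimality the forms $dg_j(0)$, $j\in L\setminus\{l\}$, are independent on $T_0$. The rank of $(dg_j)_{j\in L}$ on $T_x$ is constant, being a difference of two constant ranks. Hence on $Z$, near $0$, the function $g_l$ is a smooth function of the $g_j$, $j\in L\setminus\{l\}$. This function vanishes at the origin and has partial derivatives $-\lambda_j/\lambda_l<0$ there. So the $g_j$, $j\in L$, cannot all be positive at a point of $Z$ near $0$. This contradicts $0\in\overline{W_J}$.
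\end{proof}

Consider the closed set $G=\{x\in F_k\mid u(x)=f_k(x)\}$, which contains $0$.

\begin{Claim}\label{cl-flow}
Let $V$ be a smooth vector field with $Vg_j\ge0$ for all $j\ne k$. Near $0$, the forward flow of $V$ maps $G$ into $G$.
\end{Claim}

\begin{proof}
Since $G$ is closed, we may replace $V$ by $V+\eps V_\emptyset$ and assume that $Vg_j\ge\delta>0$ for all $j\ne k$. Let $\gamma$ be an integral curve with $\gamma(0)\in G$. The function $\psi=(u-f_k)\circ\gamma$ is semiconvex, so $\psi'_+(\tau)+C\tau$ is non-decreasing for some $C>0$. By \eqref{eq-dir}, the right derivative $\psi'_+(\tau)$ equals $0$ if $\gamma(\tau)\in F_k$, and is at most $-\delta$ otherwise. Consequently, whenever $\psi'_+$ vanishes, it continues to vanish for a time $\delta/2C$. Since $\psi'_+(0)=0$, it vanishes for all $\tau\ge0$. Thus $\gamma$ stays in $F_k$ and $\psi\equiv0$.
\end{proof}

We now prove, by downward induction on $J$, that $W_J\subset G$ near $0$.

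If $J$ contains all indices other than $k$, then $W_J$ is a manifold through $0$. Choose a smooth frame $V_1,\ldots,V_q$ of the bundle $\bigcap_j\ker dg_j$. Compositions of the flows of the fields $\pm V_a$ take $0$ to every nearby point of $W_J$, and Claim~\ref{cl-flow} applies to these fields.

For any other $J$ we may assume that $0\in\overline{W_J}$. Let $x\in W_J$ be close to $0$ and follow $V_J$ backwards from $x$. The $g_j$ with $j\in J$ stay equal to $0$. The others start at values $O(|x|)$ and decrease at a rate bounded away from zero. So after a time $O(|x|)$ we reach a point $x'\in W_{J'}$ with $J'\supsetneq J$ and $|x'|=O(|x|)$. By induction $x'\in G$, and then $x\in G$ by Claim~\ref{cl-flow}.

The case $J=\emptyset$ proves Lemma~\ref{l-local}.

\section{Mother Bodies and Complex Zeros}\label{s-6}

\begin{proof}[Proof of Corollary~\ref{cor-mother}]
Let $\La$ be defined by the $Q_j$ as in Example~\ref{ex-ell}. The potential of a mother body is analytic on the complement of the support, which is connected and has full measure. It therefore belongs to $\cS(\bR^n,\La)$. Theorem~\ref{th-main}(a), with the coefficients of the $Q_j$ as parameters, bounds the number of cells.

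Suppose that $F$ has a mother body, with potential $u_0$. Let $T$ be the set of $u\in\cS(\bR^n,\La)$ that equal $u_0$ near infinity and for which $\bR^n\setminus\supp\Delta u$ is dense and connected. It contains the potentials of all mother bodies of $F$. By (T3), these conditions on $u$ are definable, and we can choose one parameter for each $u\in T$ in a definable way. So $T$ is in bijection with a member of a tame family of sets that depends only on $n$ and $d$. By (T2) it remains to show that $T$ is countable.

Let $X$ be one of the open cells in the proof of Theorem~\ref{th-first}, and let $u\in T$. On $X$ the function $u$ is a continuous selection from finitely many functions $f_i+c$, and by continuity we need only those that equal $u$ on some open set. Such an open set contains a rational point $x\notin\supp\Delta u$. The germ of $u$ at $x$ is an analytic continuation of $F$ along a polygonal path with rational vertices. Thus $c=u(x)-f_i(x)$ lies in a countable set that does not depend on $u$. A finite set of labels allows only finitely many continuous selections, as in Claim~\ref{cl-sel}, and $u$ is determined by its restrictions to the cells $X$. Hence $T$ is countable.
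\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-zeros}]
Identify the real gradient of a function $\vf$ with $2\pa\vf/\pa z\in\bC^n$, and let $\La$ be the common zero set of the $P_j$. Over $B$ it is subanalytic and generically finite. We claim that $D^+u\subset\La$. In case (i) this is Lemma~\ref{l-touch}.

In case (ii), suppose that $u-\vf$ has a finite local maximum at $z_0$, and put $\zeta=2\pa_z\vf(z_0)$. Adding $|z-z_0|^2$ to $\vf$, we may assume that the maximum is strict on a closed ball $D$ centered at $z_0$. Let $u_\nu=h_\nu\log|\psi_\nu|$, and let $z_\nu$ be a maximum point of $u_\nu-\vf$ on $D$. Taking means over small balls centered at $z_0$, we get
$$\liminf_\nu\,\max_D\,(u_\nu-\vf)\ge(u-\vf)(z_0).$$
By Hartogs' lemma \cite[Theorem 3.2.13]{Ho}, the upper limit of the maxima over any compact subset of $D\setminus\{z_0\}$ is strictly smaller than $(u-\vf)(z_0)$. Hence $z_\nu\to z_0$.

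The functions $\Psi_\nu(w)=\psi_\nu(z_\nu+h_\nu w)/\psi_\nu(z_\nu)$ satisfy $\Psi_\nu(0)=1$ and
$$\log|\Psi_\nu(w)|\le\frac{\vf(z_\nu+h_\nu w)-\vf(z_\nu)}{h_\nu}\longrightarrow\operatorname{Re}(\zeta\cdot w),$$
locally uniformly in $w\in\bC^n$. By the theorems of Montel and Liouville, $\Psi_\nu\to e^{\zeta\cdot w}$ locally uniformly. At $z_\nu$ the differential equations read $\sum_\alpha a^\nu_{j\alpha}(z_\nu)\pa^\alpha\Psi_\nu(0)=0$. In the limit $P_j(z_0,\zeta)=0$, as claimed.

By Theorem~\ref{th-first}, $u|_B$ lies in a fixed tame family. So $B$ is a union of boundedly many cells, and $u$ is analytic on the open ones. Over a dense open part of an open cell, the graph of $2\pa_zu$ is an open subset of the complex analytic set $\La$. Its tangent spaces are then complex, which means that $\pa_zu$ is holomorphic. Thus $u$ is pluriharmonic on the open cells. In the polynomial case the sets $\La$ form a semialgebraic family over all of $\bC^n$, and the same argument applies.
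\end{proof}

\section{Examples and Further Problems}\label{s-7}

\subsection{The Necessity of the Assumptions}\label{s-71}

\begin{proof}[Proof of Theorem~\ref{th-main}\,{\rm (b)}]
We use the method of characteristics. Let $\Si\subset\La$ be a submanifold of the kind excluded in Definition~\ref{d-hol}. Its tangent space at a point $(x_0,p_0)$ has the form
$$\{(w,S_0w+v)\mid w\in\bR^n,\ v\in Y\},$$
where $S_0$ is symmetric and $Y\ne\{0\}$ is a linear subspace. The symplectic orthogonal of this space is $\{(w,S_0w)\mid w\perp Y\}$. Since $\Si$ is coisotropic, these orthogonals are tangent to an analytic foliation of $\Si$.

Let $\pi$ be the orthogonal projection onto $Y$. The map $(x,p)\mapsto(x,\pi p)$ is a local diffeomorphism from $\Si$ to $\bR^n\times Y$ at $(x_0,p_0)$. Take a smooth function $g$ on $x_0+Y$ with $\na g(x_0)=\pi p_0$. Near $(x_0,p_0)$ the set
$$\Gamma=\{(x,p)\in\Si\mid x\in x_0+Y,\ \pi p=\na g(x)\}$$
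is an isotropic graph over $x_0+Y$, and the leaves are transversal to it. The union of the leaves through $\Gamma$ is a Lagrangian graph contained in $\Si$. It is therefore the graph of $\na u$ for a smooth function $u$ near $x_0$ that equals $g$ on $x_0+Y$.

The symmetric matrix $D^2u(x_0)-S_0$ has range in $Y$. Hence $\Delta u(x_0)-\Delta g(x_0)$ depends only on $S_0$ and $Y$. Choose $g$ nowhere analytic, with $\Delta g(x_0)$ large. Then $u$ is subharmonic near $x_0$. The graph of $\na u$ is a union of leaves of an analytic foliation. If it were analytic near one point, it would be analytic near the point of $\Gamma$ on the same leaf, and $g$ would be analytic somewhere. So $u$ is nowhere analytic.
\end{proof}

\begin{Ex}
The sign of $\Delta u$ is essential. If $Z\subset\bR$ is a Cantor set of measure $0$, then $u(x)=\dist(x_1,Z)$ satisfies $\na u=\pm(1,0,\ldots,0)$ a.e.~and has infinitely many pieces. Smoothness of the branches cannot replace subanalyticity either. For $f(x)=e^{-1/x_1^2}\sin(1/x_1)$ and large $C$, the function $\max(0,f)+C|x|^2$ is subharmonic in the unit ball. Its gradient follows two smooth fields, and it has infinitely many pieces.
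\end{Ex}

\begin{Ex}
The functions $u=\max(\log|z|,c)$, $c\in\bR$, satisfy $\zeta(z\zeta-1)=0$ a.e.~in $\bC$, where $\zeta=2\pa_zu$. So the solutions need not be subanalytic, and they may form continuous families modulo constants.
\end{Ex}

\subsection{On Global Maxima}\label{s-72}

\begin{proof}[Proof of Theorem~\ref{th-convex}]
Convexity is a local property, so it suffices to show that the functions $u^\eps$ of \eqref{eq-sup} are convex. By Lemma~\ref{l-touch} and \eqref{eq-magic} we have $\na u^\eps\in E$ a.e.

Suppose that $D^2u^\eps$ has rank at least $2$ on a set of positive measure. Up to a null set, $B$ is a countable union of sets on which $\na u^\eps$ is Lipschitz. By Fubini's theorem, one of them contains a set of positive area in a plane parallel to two coordinate axes, along which the derivative of $\na u^\eps$ is injective. By the area formula its image has positive two-dimensional measure, which is impossible. So $D^2u^\eps$ has rank at most $1$ a.e.

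Let $u^\eps$ have a second order expansion at $x$, with gradient $p$ and Hessian $S$. For $x'$ near $x$ we have $u^\eps(x')\ge u(x'+\eps p)-\eps|p|^2/2$, with equality at $x'=x$. Hence for each $\delta>0$ a quadratic polynomial with Hessian $S+\delta I$ touches $u$ from above at $x+\eps p$. Since $u$ is subharmonic, $\tr S\ge0$. A symmetric matrix of rank at most $1$ with non-negative trace is positive semidefinite. Thus $D^2u^\eps\ge0$ a.e., and $u^\eps$ is convex.
\end{proof}

In particular, if $E$ is finite then $u$ is globally the maximum of finitely many affine functions. With variable coefficients a solution need not be the maximum of its pieces, even locally \cite[Example 3]{BB}. We do not obtain the exact criterion for this that is asked for in \cite[Problem 2]{BB}.

\subsection{Related Questions}\label{s-73}

\begin{Prob}
Our proof gives no explicit value for $N$. For fixed $n$, is the number of pieces, or of mother bodies, bounded by an explicit function of the degrees, and how fast must it grow?
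\end{Prob}

\begin{Prob}
The exterior field of a homogeneous semialgebraic body in $\bR^3$ may have infinitely many branches. Does such a body have only finitely many mother bodies, as polyhedra do by \cite{GS}?
\end{Prob}

\begin{Prob}
Corollary~\ref{cor-zeros} places all subsequential limits of $h\log|\psi|$ in one finite-dimensional family. Which members of that family occur for a given system of differential equations?
\end{Prob}

\section*{Appendix. Facts from Tame Geometry}

Here ``definable'' means either subanalytic or tame, consistently within each statement. Both classes are o-minimal and admit analytic cell decomposition \cite{DM}. They are closed under first order definitions, so that closures, upper limits, derivatives and tangent spaces of definable objects are definable, uniformly in parameters. For (T1)--(T3) see \cite{vdD,DM}.

\begin{itemize}
\item[(T1)] Given finitely many definable sets and functions in $\bR^m$, there is a finite cylindrical decomposition of $\bR^m$ into cells such that each set is a union of cells and each function is analytic on each cell in its domain. A cell of dimension $d$ is definably and analytically diffeomorphic to $(-1,1)^d$. The fibers of such a decomposition over the first coordinates are again cell decompositions, so all this holds uniformly in definable families.
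\item[(T2)] A definable subset of $\bR^n$ has dimension less than $n$ if and only if it has empty interior, if and only if it is a null set. Taking the closure preserves the dimension, and the boundary of a definable subset of $\bR^n$ has dimension less than $n$. A definable subset of $\bR^n\times\bR^n$ of dimension at most $n$ has finite fibers over almost all points. A countable definable set is finite, and the finite members of a definable family have bounded cardinality.
\item[(T3)] The parameter set of a definable family of pairs of sets splits into finitely many definable parts, on each of which the pairs are homeomorphic. In particular, connectedness is a definable condition on the parameters. A definable equivalence relation has a definable set of representatives, uniformly in families.
\item[(T4)] If $g(s,\tau)$ is subanalytic and is integrable in $\tau\in[0,1]$ for every $s$, then $\int_0^1g(s,\tau)\,d\tau$ is a polynomial in subanalytic functions of $s$ and logarithms of positive subanalytic functions of $s$ \cite{LR,CM}. In particular it is tame.
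\end{itemize}

\end{document}
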